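# PBW transition matrices as intertwiners for quantum supergroups and Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev identified the $q$-oscillator solution of the tetrahedron equation with the transition matrix between two PBW bases of $U_q^+(sl_3)$. Kuniba, Okado and Yamada showed that, for every simple Lie algebra, PBW transition matrices are the intertwiners of Soibelman's modules over the quantized coordinate ring. We construct the analogous modules and prove the analogous theorem for every Nichols algebra of diagonal type and every element of its Weyl groupoid. This covers quantum supergroups with arbitrary Borel subalgebra and answers a question of Yoneyama.

## 1. Introduction

### Known results

Sergeev [Se1] proved that the transition matrix between the two PBW bases of $U_q^+(sl_3)$ is the $q$-oscillator solution of the tetrahedron equation. That solution is the unique normalized intertwiner between two tensor products of Fock modules over $\mathcal O_q(SL_3)$ [KV, KO]. The strongest extensions known to me are the following.

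- Kuniba, Okado and Yamada [KOY] proved, for every simple Lie algebra, that PBW transition matrices are the intertwiners of Soibelman's modules [So].
- Saito [Sa] and Tanisaki [Ta] gave uniform proofs. Tanisaki's covers all Weyl group elements of all symmetrizable Kac–Moody algebras, at generic $q$.
- Following Sergeev's work with fermionic oscillators [Se2], Yoneyama [Yo] studied the transition matrices of the quantum superalgebras of types A and B in ranks 2 and 3. He obtained solutions of the tetrahedron and 3D reflection equations. He asked whether the Kuniba–Okado–Yamada theorem extends to superalgebras, noting that no analogue of Soibelman's theory was available.

A literal extension fails already for $gl(1|1)$. The odd generators of $\mathcal O_q(GL(1|1))$ generate a nilpotent ideal with commutative quotient. So the simple modules have dimension 1, whereas $\dim U^+=2$. The remedy is to let the coordinate ring depend on two Borel subalgebras.

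### New results

Let $U$ be the Drinfeld double of a Nichols algebra $U^+$ of diagonal type, over any field, with simple roots $\Pi$. We encode a reduced word in the Weyl groupoid as a *reduced gallery* $\gamma=(\beta_1,\dots,\beta_l)$. This is a sequence of reflections leading from $\Pi$ to another base, called its *end* (§2). It defines PBW monomials $e_{\mathbf a}\in U^+$. In §5 we attach to $\gamma$:

- Fock spaces $\mathcal F_1,\dots,\mathcal F_l$ and explicit rank-one $L$-operators $\mathcal L^{(k)}$, which are matrices on $\mathcal F_k$ with entries in $U$;
- a ring $\mathcal O_\gamma$ of matrix coefficients of a tensor category $\mathcal C$ of $U$-modules, with product twisted along $\gamma$;
- an $\mathcal O_\gamma$-module $\mathcal F_\gamma=\mathcal F_l\otimes\dots\otimes\mathcal F_1$, on which a matrix coefficient acts by evaluation on the entries of $\mathcal L_\gamma=\mathcal L^{(l)}\cdots\mathcal L^{(1)}$.

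Call $\mathcal C$ *nondegenerate* if each generator $E_\alpha,F_\alpha$ acts nontrivially on some object.

**Theorem A.** *Let $\gamma,\tilde\gamma$ be reduced galleries with the same end.*

1. *We have $\mathcal O_\gamma=\mathcal O_{\tilde\gamma}$. The monomials $e_{\mathbf b}$ and $\tilde e_{\mathbf a}$ are bases of the same subspace of $U^+$, which is all of $U^+$ if the end is $-\Pi$.*
2. *Write $\tilde e_{\mathbf a}=\sum_{\mathbf b}\Gamma_{\mathbf{ab}}e_{\mathbf b}$. Then $\Gamma\mathcal L_\gamma=\mathcal L_{\tilde\gamma}\Gamma$ as matrices over $U$. Hence $\Gamma:\mathcal F_\gamma\to\mathcal F_{\tilde\gamma}$ is an isomorphism of $\mathcal O_\gamma$-modules.*
3. *If $\mathcal C$ is nondegenerate, then $\mathcal F_\gamma$ is simple, and $\Gamma$ is the only intertwiner sending vacuum to vacuum.*

The following consequence does not mention coordinate rings. For the vector representation of $U_q(sl_3)$ it is Sergeev's identification, up to normalization.

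**Corollary.** *Let $V$ be a finite-dimensional graded $U$-module on which all $E_\alpha,F_\alpha$ act nontrivially. Then $\Gamma$ is the unique vacuum-preserving solution of $\Gamma\mathcal L_\gamma=\mathcal L_{\tilde\gamma}\Gamma$ on $V\otimes\mathcal F_\gamma$.*

For supergroups the twist can often be removed.

**Theorem B.** *Let $\mathfrak g$ be $gl(m|n)$, $osp(m|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$ or a simple Lie algebra. Let $\Pi$ be any base, $\mathcal W$ the Weyl group of $\mathfrak g_{\bar0}$, and $q$ generic. Let $\mathcal C$ be the category of finite-dimensional weight modules of §7, and $\mathcal O_q(G)$ its untwisted coordinate ring.*

1. *Up to isomorphism, $\mathcal O_\gamma$ depends only on the $\mathcal W$-orbit of the end of $\gamma$. In particular $\mathcal O_\gamma\cong\mathcal O_q(G)$ if the end is $w\Pi$ with $w\in\mathcal W$.*
2. *The modules $\mathcal F_\gamma$, for reduced $\gamma$ ending at $w\Pi$, therefore realize one simple $\mathcal O_q(G)$-module $M_w$. Their normalized intertwiners are the PBW transition matrices.*
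3. *The modules $M_w$ are pairwise non-isomorphic.*

We have $-1\in\mathcal W$ for $osp(2m+1|2n)$, $osp(4m|2n)$, $D(2,1;a)$, $F(4)$ and $G(3)$. In these cases the whole of $U_q^+(\mathfrak g)$ is a simple module over the untwisted ring, for every Borel subalgebra. This includes all the type B cases of [Yo]. The same holds for $gl(m|n)$ with a palindromic parity sequence.

Theorem A also applies to multiparameter quantum groups and to small quantum groups at roots of unity. Its statement about bases is known [HS], and we reprove it along the way. We do not classify all simple $\mathcal O_q(G)$-modules.

The method is to treat the two sides of the defining relation of the double as a "Wick product" $W(x,y)$, and to prove $(\mathcal L_\gamma)_{\mathbf{ab}}=W(e_{\mathbf a},f_{\mathbf b})$ for the basis $f_{\mathbf b}$ dual to $e_{\mathbf a}$. It is motivated by Lu's description of the Heisenberg double as a twist [Lu] and by Saito's use of $q$-bosons [Sa].

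## 2. Doubles and reflections

The facts about doubles in this section are from Heckenberger [He, §§4–6].

Let $\Bbbk$ be a field, $Q$ a free abelian group with finite basis $\Pi$, $Q^+=\mathbb Z_{\ge0}\Pi$, and $\chi:Q\times Q\to\Bbbk^\times$ a bicharacter. The $Q$-graded Hopf algebra $U=U(\chi,\Pi)$ is generated by two commuting copies $\{K_\mu\}$, $\{L_\mu\}$ of $Q$, which are group-like, and by $E_\alpha,F_\alpha$ of degrees $\pm\alpha$ for $\alpha\in\Pi$. For $u\in U_\nu$,
$$K_\mu uK_\mu^{-1}=\chi(\mu,\nu)u,\qquad L_\mu uL_\mu^{-1}=\chi(\nu,\mu)^{-1}u .$$
Moreover
$$[E_\alpha,F_\beta]=\delta_{\alpha\beta}(K_\alpha-L_\alpha),\quad \Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\quad \Delta F_\alpha=1\otimes F_\alpha+F_\alpha\otimes L_\alpha .$$
The $E_\alpha$ generate the Nichols algebra $U^+$, and the $F_\alpha$ generate the Nichols algebra $U^-$.

Put $U^{\ge0}=U^+\otimes\Bbbk[K]$ and $U^{\le0}=\Bbbk[L]\otimes U^-$, where $\Bbbk[K],\Bbbk[L]$ are the group algebras. Multiplication identifies $U$ with $U^{\ge0}\otimes U^{\le0}$ and with $U^{\le0}\otimes U^{\ge0}$. We write $\Delta x=x_1\otimes x_2$ and call the homogeneous tensor factors *legs*. One has
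$$\Delta U^+\subset\bigoplus_\nu U^+K_\nu\otimes U^+_\nu,\qquad \Delta U^-\subset\bigoplus_\nu U^-_{-\nu}\otimes L_\nu U^-.\tag{1}$$

There is a convolution-invertible pairing $\tau:U^{\ge0}\times U^{\le0}\to\Bbbk$, the inverse of the one in [He]. It pairs only opposite degrees and is nondegenerate on $U^+\times U^-$. It satisfies $\tau(E_\alpha,F_\alpha)=1$, $\tau(K_\mu,L_\nu)=\chi(\mu,\nu)^{-1}$, and
$$\tau(xx',y)=\tau(x,y_1)\tau(x',y_2),\qquad \tau(x,yy')=\tau(x_1,y')\tau(x_2,y).\tag{2}$$
The defining relation of the double is the second equality in
$$W(x,y):=\tau(x_1,y_1)\,x_2y_2=y_1x_1\,\tau(x_2,y_2)\qquad(x\in U^{\ge0},\ y\in U^{\le0}).\tag{3}$$
Note that $W(x,1)=x$, $W(1,y)=y$ and $\varepsilon(W(x,y))=\tau(x,y)$.

Exchanging $E\leftrightarrow F$ and $K\leftrightarrow L$ gives an algebra isomorphism $\omega:U(\chi,\Pi)\to U(\chi^{op},\Pi)$. It reverses $\Delta$ and transposes $\tau$.

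### Frames

A *frame* $P$ consists of a basis $\Pi_P$ of $Q$ and a graded algebra isomorphism $U(\chi,\Pi_P)\to U$ fixing all $K_\mu,L_\mu$. Each frame has its own $E_\alpha,F_\alpha,U^\pm,\Delta,\tau$ and $W$. The counit is the same for all frames.

Fix a frame $P$ and $\alpha\in\Pi_P$. Write $E,F,K,L$ for the generators indexed by $\alpha$. Put $t=\chi(\alpha,\alpha)$ and $(n)_t=1+t+\dots+t^{n-1}$. Let $h\le\infty$ be the least $n\ge1$ with $(n)_t=0$. The algebras $\Bbbk[E]$ and $\Bbbk[F]$ have $\tau$-dual bases
$$e_n=E^n/(n)_{t^{-1}}!\,,\qquad f_n=F^n\qquad(0\le n<h).\tag{4}$$

One can *reflect at $\alpha$* if, for each $\beta\in\Pi_P\setminus\{\alpha\}$, there is a least $m=m_\beta\ge0$ with
$$(m+1)_t\,\bigl(t^m\chi(\alpha,\beta)\chi(\beta,\alpha)-1\bigr)=0 .$$
Starting from $E_{\beta,0}=E_\beta$ and $F_{\beta,0}=F_\beta$, put
$$E_{\beta,r+1}=EE_{\beta,r}-(LE_{\beta,r}L^{-1})E,\qquad F_{\beta,r+1}=FF_{\beta,r}-(KF_{\beta,r}K^{-1})F .$$
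We use Heckenberger's Lusztig isomorphism $T^-$ in the following form (see in particular [He, Lemma 6.7 and Theorem 6.12]). Primes refer to the new frame.

**(H1)** We have $E_{\beta,m_\beta+1}=F_{\beta,m_\beta+1}=0$. There is a frame $P'$ with basis $\{-\alpha\}\cup\{\beta'=\beta+m_\beta\alpha\}$ and generators
$$E'=K^{-1}F,\qquad F'=EL^{-1},\qquad E'_{\beta'}\in\Bbbk^\times E_{\beta,m_\beta},\qquad F'_{\beta'}\in\Bbbk^\times F_{\beta,m_\beta}.$$

**(H2)** The algebra $N^+=U^+\cap U'^+$ is generated by the $E_{\beta,r}$, and
$$\begin{aligned}N^+&=\{x\in U^+:\ \Delta x\text{ has no first leg of degree in }\mathbb Z\alpha\setminus0\}\\&=\{x\in U'^+:\ \Delta'x\text{ has no second leg of degree in }\mathbb Z\alpha\setminus0\}.\end{aligned}$$
The multiplication maps $N^+\otimes\Bbbk[E]\to U^+$ and $\Bbbk[E']\otimes N^+\to U'^+$ are bijective. The same holds for $N^-=U^-\cap U'^-$, with $F$ in place of $E$ and with "first" and "second" exchanged.

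In particular $N^\pm$ vanishes in the degrees $\mathbb Z\alpha\setminus0$. By coassociativity,
$$\Delta'N^+\subset U'^{\ge0}\otimes N^+,\qquad \Delta'N^-\subset N^-\otimes U'^{\le0}.\tag{5}$$

### Galleries

A *gallery* $\gamma=(\beta_1,\dots,\beta_l)$ is a sequence of frames $P_0,\dots,P_l$, where $P_0$ is the initial frame and $P_k$ is the reflection of $P_{k-1}$ at $\beta_k$. We write $\Pi_k,Q_k^+,U_k^\pm,\Delta_k,W_k$ for the data of $P_k$. The *end* of $\gamma$ is $\Pi_l$.

The gallery is *reduced* if all $\beta_k\in Q^+$. This is equivalent to reducedness of the corresponding word in the Weyl groupoid [HY, Corollary 3].

Let $E_k,F_k$ be the generators of $P_{k-1}$ indexed by $\beta_k$. These are the Lusztig root vectors, and any normalization allowed by (H1) may be used. With $e^{(k)}_n,f^{(k)}_n$ as in (4), the PBW monomials are
$$e_{\mathbf a}=e^{(l)}_{a_l}\cdots e^{(1)}_{a_1},\qquad f_{\mathbf a}=f^{(l)}_{a_l}\cdots f^{(1)}_{a_1}.$$

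## 3. The Wick product

In this section we work in one fixed frame.

**Lemma 1.** $W(xx',yy')=\tau(x_1,y'_1)\,W(x_2,y_1)\,W(x'_1,y'_2)\,\tau(x'_2,y_2)$.

*Proof.* By (2), the left side is
$$\tau(x_1,y'_1)\tau(x_2,y_1)\tau(x'_1,y'_2)\tau(x'_2,y_2)\,x_3x'_3y_3y'_3 .$$
By (3), we may replace $\tau(x'_2,y_2)x'_3y_3$ with $y_2x'_2\,\tau(x'_3,y_3)$. This gives the right side. ∎

**Lemma 2.** *An element of $U^+U^{\le0}\cap U^-U^{\ge0}$ is determined by its component $\nu=0$ in $\bigoplus_\nu U^+L_\nu U^-$. For $x\in U^+$ and $y\in U^-$, the element with component $xy$ is $W(x,y)$.*

*Proof.* The map $x\otimes y\mapsto\tau(x_1,y_1)x_2\otimes y_2$ is invertible on $U^{\ge0}\otimes U^{\le0}$, with inverse given by the same formula for $\tau^{-1}$. By (1), both maps preserve $U^+\otimes U^{\le0}$. Thus $W:U^{\ge0}\otimes U^{\le0}\to U$ is bijective and $W(U^+\otimes U^{\le0})=U^+U^{\le0}$.

Likewise, the second expression in (3) gives $W(U^{\ge0}\otimes U^-)=U^-U^{\ge0}$. So the intersection is $W(U^+\otimes U^-)$. By (1), the component $\nu=0$ of $W(x,y)$ is $xy$. Multiplication is injective on $U^+\otimes U^-$, so this component determines the element. ∎

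We will use series in $U\otimes U$ in which the height of the second leg is bounded below and each height contributes a finite sum. They form an algebra.

For $S\subset\Pi$, let $U_S^\pm$ be generated by the $E_\alpha$, respectively $F_\alpha$, with $\alpha\in S$. Choose homogeneous dual bases $e_a,f_a$ of these algebras. Then $\Theta_S=\sum_a f_a\otimes e_a$ is an invertible series.

**Lemma 3.** *Let $\Theta=\Theta_S$, $x\in U_S^+$, $y\in U_S^-$ and $\alpha\in S$. Then*
$$\Theta\,\Delta(W(x,y))=\sum_aW(x,f_a)\otimes W(e_a,y),\tag{6}$$
$$(\Theta\otimes1)(\Delta\otimes\mathrm{id})(\Theta)=(1\otimes\Theta)(\mathrm{id}\otimes\Delta)(\Theta),\tag{7}$$
$$\Theta\,\Delta E_\alpha=(E_\alpha\otimes1+L_\alpha\otimes E_\alpha)\Theta,\qquad \Theta\,\Delta F_\alpha=(1\otimes F_\alpha+F_\alpha\otimes K_\alpha)\Theta.\tag{8}$$

*Proof.* The second legs of $\Theta\Delta x$ lie in $U_S^+$. Pairing them with $y$ gives
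$$\sum_af_ax_1\,\tau(e_a,y_1)\tau(x_2,y_2)=y_1x_1\tau(x_2,y_2)=W(x,y).\tag{9}$$
Hence $\Theta\Delta x=\sum_aW(x,f_a)\otimes e_a$.

Similarly, pairing the first legs of $\Theta\Delta y$ with $x$ gives $\sum_a\tau(x_1,y_1)\tau(x_2,f_a)e_ay_2=W(x,y)$. Hence $\Theta\Delta y=\sum_af_a\otimes W(e_a,y)$.

By these two formulas, both sides of (7) equal $\sum_{a,b}f_a\otimes W(e_a,f_b)\otimes e_b$.

Next, Lemma 1 with $x'=1$ gives
$$\Theta\Delta(W(x,y))=\sum_a\tau(x_1,y_1)W(x_2,f_a)y_2\otimes e_ay_3=\sum_aW(x,f_ay_1)\otimes e_ay_2 .$$
This is $(W(x,\cdot)\otimes\mathrm{id})(\Theta\Delta y)$, which proves (6).

Finally, pair the second legs of $(E_\alpha\otimes1+L_\alpha\otimes E_\alpha)\Theta$ with $y$. Using (1) and $\tau(e_a,L_\alpha z)=\tau(e_a,z)$, we get $E_\alpha y+\tau(E_\alpha,y_1)y_2=W(E_\alpha,y)$. Comparison with (9) gives the first identity in (8). The second follows by applying $\omega$. ∎

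## 4. One reflection

Use the notation of (H1) and (H2), and put $\Theta=\Theta_{\{\alpha\}}$. Part (b) below is the key step. For quantum groups and supergroups, part (c) is known [L, KT].

**Proposition 4.** *Let $x\in N^+$ and $y\in N^-$.*

(a) $W(xe_a,yf_b)=W(x,y)W(e_a,f_b)$ *and* $W'(e'_ax,f'_by)=W'(e'_a,f'_b)W'(x,y)$.

(b) $W'(x,y)=W(x,y)$.

(c) $\Theta\,\Delta(u)=\Delta'(u)\,\Theta$ *for all $u\in U$.*

*Proof.* (a) Apply Lemma 1. Each of the two outer factors $\tau$ pairs a leg of $x$ or $y$ with an element of degree in $\mathbb Z\alpha$. By (H2), only legs of degree zero contribute. For these the factor is $\tau(K_\mu,1)=1$ or $\tau(1,L_\mu)=1$.

(b) By (5), (H1) and (H2), the two expressions (3) for $W'(x,y)$ lie respectively in
$$N^+\,\Bbbk[L]\,\Bbbk[EL^{-1}]\,N^-\subset U^+U^{\le0}\qquad\text{and}\qquad N^-\,\Bbbk[K]\,\Bbbk[K^{-1}F]\,N^+\subset U^-U^{\ge0}.$$
So Lemma 2, for the frame $P$, applies to $W'(x,y)$.

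Consider a term $\tau'(x_1,y_1)x_2y_2$ of $W'(x,y)$ with $\deg y_1=-\nu$. By (1) we have $y_2\in L_\nu U'^-$, so the term lies in $\sum_rU^+L_{\nu-r\alpha}U^-$. Since $y_1\in N^-$, either $\nu=0$ or $\nu\notin\mathbb Z\alpha$. Terms of the second kind have no component in $U^+L_0U^-$. The terms with $\nu=0$ add up to $xy$. Lemma 2 now gives $W'(x,y)=W(x,y)$.

(c) It suffices to check generators. The claim is clear for $K_\mu$ and $L_\mu$. By (H1),
$$\Delta'E=E\otimes1+L\otimes E,\qquad \Delta'F=1\otimes F+F\otimes K,$$
so for $E$ and $F$ the claim is (8).

Let $u=E'_{\beta'}$. It lies in $N^+$ and has degree one in $E_\beta$. Hence
$$\Delta u=K_{\beta'}\otimes u+Z,\qquad Z\in U\otimes\Bbbk[E].$$
The relation $E_{\beta,m_\beta+1}=0$ says that $Eu=\chi(\beta',\alpha)^{-1}uE$. Also $FK_{\beta'}=\chi(\beta',\alpha)K_{\beta'}F$. Therefore $\Theta$ commutes with $K_{\beta'}\otimes u$.

Pair the second legs of $\Theta Z$ with $z\in\Bbbk[F]$. As in (9) we obtain $W(u,z)$, since the omitted term $K_{\beta'}\otimes u$ contributes zero. By (a), $W(u,z)=uz$. Thus $\Theta Z=(u\otimes1)\Theta$, and
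$$\Theta\Delta u=(u\otimes1+K_{\beta'}\otimes u)\Theta=\Delta'(u)\Theta .$$
The case of $F'_{\beta'}$ follows by applying $\omega$. ∎

## 5. Coordinate rings and Fock modules

Let $\Lambda\supset Q$ be an abelian group. Let $\mathcal C$ be a full subcategory of the $\Lambda$-graded $U$-modules with finite-dimensional homogeneous components. Assume that it contains the trivial module and is closed under isomorphisms and tensor products. A nondegenerate example is given by the tensor powers of a Verma module on whose highest vector $K_\alpha\ne L_\alpha$ for all $\alpha\in\Pi$.

Let $\mathcal O$ be the space of matrix coefficients of $\mathcal C$. It is spanned by symbols $c_{f,v}$, bilinear in $v\in V$ and in $f$ in the graded dual of $V$. The relations are $c_{f\theta,v}=c_{f,\theta v}$ for morphisms $\theta$. We put $c_{f,v}(u)=f(uv)$.

For a gallery $\gamma$, set
$$\Theta_k=\sum_nf_n^{(k)}\otimes e_n^{(k)},\qquad J_\gamma=\Theta_l\cdots\Theta_1 .$$
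Each $\Theta_k$ acts invertibly on $V\otimes V'$, because the homogeneous components of $V\otimes V'$ are finite-dimensional. Define $\mathcal O_\gamma$ to be $\mathcal O$ with the product
$$c_{f,v}\,c_{f',v'}=c_{(f\otimes f')J_\gamma,\;v\otimes v'}.\tag{10}$$
By (7) and Proposition 4(c), $\Theta_k$ is a Drinfeld twist from $\Delta_{k-1}$ to $\Delta_k$. So $J_\gamma$ is a twist from $\Delta_0$ to $\Delta_l$, and (10) is associative. The empty gallery gives the usual quantized coordinate ring.

Let $\mathcal F_k$ have basis $|n\rangle$, with $n$ in the range (4) for the root $\beta_k$. Put $\mathcal L^{(k)}_{ab}=W_{k-1}(e_a^{(k)},f_b^{(k)})$. Dropping the index $k$, the quantum binomial formula gives
$$\mathcal L_{ab}=\sum_{r=0}^{\min(a,b)}\binom br_{t^{-1}}\,e_{a-r}\,L^r\,f_{b-r}.$$

**Example.** Take a two-dimensional module with basis $v_+$ and $v_-=Fv_+$, where $Ev_+=0$, $Kv_+=\kappa v_+$ and $Lv_+=\lambda v_+$. This requires $\kappa=t\lambda$ or $t=-1$. On this module
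$$\mathcal L=\begin{pmatrix}\kappa^N&(\kappa-\lambda)\,a^+(t\lambda)^N\\ \lambda^Na^-&(t\lambda)^N\end{pmatrix},$$
where $N|n\rangle=n|n\rangle$, $a^+|n\rangle=|n+1\rangle$, $a^-|n\rangle=(n)_t|n-1\rangle$ and $|h\rangle=0$. For $(t,\kappa,\lambda)=(q^2,q,q^{-1})$ the entries are rescalings of Sergeev's $q$-oscillator generators. For $t=-1$ the oscillator is fermionic.

Now let $\gamma$ be reduced. On $\mathcal F_\gamma=\mathcal F_l\otimes\dots\otimes\mathcal F_1$ define
$$(\mathcal L_\gamma)_{\mathbf{ab}}=\mathcal L^{(l)}_{a_lb_l}\cdots\mathcal L^{(1)}_{a_1b_1},\qquad \rho(\varphi)|\mathbf b\rangle=\sum_{\mathbf a}\varphi\bigl((\mathcal L_\gamma)_{\mathbf{ab}}\bigr)|\mathbf a\rangle .$$
This is the usual tensor product action, through the coproduct dual to multiplication in $U$.

Give $|\mathbf a\rangle$ the weight $\operatorname{wt}\mathbf a=\sum a_k\beta_k\in Q^+$. The weight spaces are finite-dimensional, and $(\mathcal L_\gamma)_{\mathbf{ab}}$ has degree $\operatorname{wt}\mathbf a-\operatorname{wt}\mathbf b$. So the sum defining $\rho$ is finite.

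By Proposition 4(c), for any $u^{(1)},\dots,u^{(l)}\in U$,
$$J_\gamma\Delta_0(u^{(l)}\cdots u^{(1)})=\Theta_l\Delta_{l-1}(u^{(l)})\cdots\Theta_1\Delta_0(u^{(1)}).$$
Applying (6) to each factor gives
$$J_\gamma\,\Delta_0\bigl((\mathcal L_\gamma)_{\mathbf{ab}}\bigr)=\sum_{\mathbf c}(\mathcal L_\gamma)_{\mathbf{ac}}\otimes(\mathcal L_\gamma)_{\mathbf{cb}} .$$
Also $\varepsilon((\mathcal L_\gamma)_{\mathbf{ab}})=\delta_{\mathbf{ab}}$. Hence $\rho$ is a representation of $\mathcal O_\gamma$.

## 6. Proof of Theorem A

Let $\gamma$ be reduced. Then all $\Theta_k$ are invertible series with respect to the height defined by $\Pi$. For $j<k$ we have
$$\Delta_{k-1}(u)=J\Delta_j(u)J^{-1},\qquad J=\Theta_{k-1}\cdots\Theta_{j+1}.\tag{11}$$
The first legs of $J^{\pm1}$ have degrees in $-Q^+$, and the second legs have degrees in $Q^+$.

Put $X_k^\pm=U_0^\pm\cap\dots\cap U_k^\pm$. The next lemma is essentially known (compare [HS, Ta]). We include a proof in our conventions.

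**Lemma 5.** *For $1\le k\le l$:*

(a) $E_k\in X^+_{k-1}$ *and* $F_k\in X^-_{k-1}$.

(b) $-\beta_k\in Q_l^+$.

(c) *Multiplication gives $X^+_{k-1}\cong X_k^+\otimes\Bbbk[E_k]$ and $X^-_{k-1}\cong X_k^-\otimes\Bbbk[F_k]$.*

*Proof.* We treat the positive parts. For the negative parts, exchange the legs.

(a) We have $E_k\in U^+_{k-1}$. Suppose $E_k\in U_j^+$ with $1\le j<k$. By (11),
$$\Delta_jE_k=J^{-1}(E_k\otimes1+K_{\beta_k}\otimes E_k)J,$$
so its second legs have degrees in $Q^+$. These degrees also lie in $Q_j^+$, and $Q^+\cap Q^+_j\cap\mathbb Z\beta_j=0$. By (H2), $E_k\in U^+_{j-1}$. Now use descending induction on $j$.

(b) Let $u=K_{\beta_j}^{-1}F_j$, the generator of $U_j^+$ of degree $-\beta_j$. Suppose $u\in U^+_{k-1}$ with $k>j$. By (11), the first legs of $\Delta_{k-1}u$ have degrees in $(-Q^+)\cap Q^+_{k-1}$. This set meets $\mathbb Z\beta_k$ only in $0$, so $u\in U_k^+$ by (H2). By induction $u\in U_l^+$, and so $-\beta_j\in Q_l^+$.

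(c) By (a), the second legs of $J^{\pm1}$ in (11) lie in $U_j^+$. Hence $\Delta_{k-1}X^+_{k-1}\subset U\otimes X^+_{k-1}$.

By (H2), a homogeneous $x\in X^+_{k-1}$ has a unique expression $\sum_{r\le d}z_rE_k^r$ with $z_r\in U^+_{k-1}\cap U_k^+$ and $E_k^d\neq0$. The part of $\Delta_{k-1}x$ with first leg of degree $d\beta_k$ is $K_{\deg z_d}E_k^d\otimes z_d$. So $z_d\in X_k^+$. Subtract $z_dE_k^d$ and induct on $d$. ∎

**Proposition 6.** *For $x\in X_l^+$ and $y\in X_l^-$,*
$$W_0(xe_{\mathbf a},\,yf_{\mathbf b})=W_l(x,y)\,(\mathcal L_\gamma)_{\mathbf{ab}}.\tag{12}$$
*In particular $(\mathcal L_\gamma)_{\mathbf{ab}}=W_0(e_{\mathbf a},f_{\mathbf b})$.*

*Proof.* For $x'\in X_k^+$ and $y'\in X_k^-$, Proposition 4(a) and (b) give
$$W_{k-1}(x'e_a^{(k)},y'f_b^{(k)})=W_k(x',y')\,\mathcal L^{(k)}_{ab}.$$
By Lemma 5(a), this can be applied for $k=1,\dots,l$ in turn. ∎

**Proof of Theorem A(1).** Let $M^+$ and $M^-$ be the spans of the $e_{\mathbf a}$ and of the $f_{\mathbf a}$. By Lemma 5(c), these monomials are linearly independent and $U^\pm\cong X_l^\pm\otimes M^\pm$. If $\Pi_l=-\Pi$, then $X_l^\pm=\Bbbk$ for degree reasons, so $M^\pm=U^\pm$.

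Applying $\varepsilon$ to (12) gives
$$\tau(xe_{\mathbf a},yf_{\mathbf b})=\tau_l(x,y)\,\delta_{\mathbf{ab}}.\tag{13}$$

Let $\bar X^-$ be the augmentation ideal of $X_l^-$, and put $I^-=\bar X^-M^-=\bar X^-U^-$. Then $U^-=M^-\oplus I^-$. By Lemma 5(b), all degrees of $M^-$ lie in $Q_l^+$, while no degree of $\bar X^-$ does. Therefore
$$I^-=\sum_{\mu\notin Q_l^+}U^-_\mu U^-,$$
which depends only on the end of $\gamma$.

By (13), $M^+$ is orthogonal to $I^-$. Comparing dimensions in each degree gives $M^+=(I^-)^\perp$. In the same way,
$$M^-=\Bigl(\sum_{\mu\notin-Q_l^+}U^+_\mu U^+\Bigr)^{\perp}.\tag{14}$$

So $M^\pm$ depend only on the end. By (13), $J_\gamma=\sum f_{\mathbf a}\otimes e_{\mathbf a}$ is the canonical element of $\tau$ on $M^+\times M^-$. Hence $J_\gamma=J_{\tilde\gamma}$ and $\mathcal O_\gamma=\mathcal O_{\tilde\gamma}$. ∎

**Proof of Theorem A(2).** By duality, $f_{\mathbf b}=\sum_{\mathbf c}\Gamma_{\mathbf{cb}}\tilde f_{\mathbf c}$. Proposition 6, applied to both galleries, gives
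$$(\Gamma\mathcal L_\gamma)_{\mathbf{ab}}=W_0(\tilde e_{\mathbf a},f_{\mathbf b})=(\mathcal L_{\tilde\gamma}\Gamma)_{\mathbf{ab}}.\qquad∎$$

**Proof of Theorem A(3).** We first show that $U^+$ acts faithfully on $\mathcal C$. Otherwise, take a homogeneous $x\ne0$ of least height that kills all objects. It is not a scalar. By nondegeneracy of $\tau$, $\Delta x$ has a nonzero bihomogeneous component $x'K_\alpha\otimes E_\alpha$. This component kills every $V\otimes V'$. Choosing $V'$ with $E_\alpha V'\ne0$ shows that $x'$ kills all objects, contradicting minimality. The same argument applies to $U^-$.

Consequently, every linear form on $U^\pm_{\pm\mu}$ is the restriction of some $\varphi\in\mathcal O$ supported in degree $\pm\mu$.

Since $\rho(\varphi)|0\rangle=\sum\varphi(e_{\mathbf a})|\mathbf a\rangle$, the vacuum generates $\mathcal F_\gamma$.

Conversely, let $\xi\ne0$. Let $\sum c_{\mathbf b}|\mathbf b\rangle$ be a nonzero weight component of $\xi$ whose weight $\mu$ has maximal height. Choose $\varphi$ supported in degree $-\mu$ with $\varphi(\sum c_{\mathbf b}f_{\mathbf b})=1$. Then $\rho(\varphi)$ lowers weights by $\mu$, so it kills the other components, and $\rho(\varphi)\xi=|0\rangle$. Thus $\mathcal F_\gamma$ is simple.

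The same argument shows that $\Bbbk|0\rangle$ is the common kernel of the $\rho(\varphi)$ with $\varphi$ supported in a degree in $-Q^+\setminus0$. Every endomorphism preserves this line, and is therefore a scalar. This gives the uniqueness of $\Gamma$. ∎

**Proof of the Corollary.** Let $\mathcal C$ consist of the modules isomorphic to tensor powers of $V$. Since $J_\gamma$ is invertible, (10) shows that the coefficients of $V$ generate $\mathcal O_\gamma$. So the solutions of the equation are exactly the intertwiners, and Theorem A applies. ∎

## 7. Quantum supergroups

### Setting

Let $\mathfrak g$ be as in Theorem B, with Cartan subalgebra $\mathfrak h$ and invariant form $(\,,)$. For a non-isotropic root $\alpha$ put $\alpha^\vee(\lambda)=2(\alpha,\lambda)/(\alpha,\alpha)$. Let
$$\Lambda=\{\lambda\in\mathfrak h^*:\alpha^\vee(\lambda)\in\mathbb Z\text{ for all even roots }\alpha\}\times\mathbb Z/2 .$$
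The second component is the parity $p$. The root lattice $Q$ embeds in $\Lambda$. If $\alpha$ is odd and non-isotropic, then $2\alpha$ is an even root, so $\alpha^\vee$ takes even values on $\Lambda$.

Write $q^z=e^{\hbar z}$ with $\hbar\in\mathbb C^\times$. *Generic* means that $q^{(\alpha,\beta)}$ is not a root of unity for any roots with $(\alpha,\beta)\ne0$. Put
$$\chi(\lambda,\mu)=(-1)^{p(\lambda)p(\mu)}q^{(\lambda,\mu)} .$$
This bicharacter is symmetric and $\mathcal W$-invariant, and $U^+$ is Yamane's $U_q^+(\mathfrak g)$ [Ya].

Let $\mathcal C$ consist of the finite-dimensional $\Lambda$-graded modules in which $K_\mu$ and $L_\mu^{-1}$ act on $V_\lambda$ by $\chi(\mu,\lambda)$. Its untwisted coordinate ring $\mathcal O_q(G)$ is the coordinate superalgebra in bosonized form, that is, with the parity operator adjoined.

The formula for $m_\beta$ shows that reflection at $\alpha$ acts on bases by $s_\alpha$ if $\alpha$ is non-isotropic, and by the odd reflection if $\alpha$ is isotropic. We use the following standard facts [M, Chapter 3].

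- Any base can be joined to any other by a gallery that is reduced with respect to the first.
- For each even root $\alpha$, either $\alpha$ or $\alpha/2$ lies in some base.
- An isotropic reflection does not change the set of positive non-isotropic roots.

**Lemma 7.** *If $\alpha^\vee(\lambda)$ is large for all positive non-isotropic $\alpha$, then the simple graded module $V$ of highest weight $\lambda\in\Lambda$ is finite-dimensional. Consequently $\mathcal C$ is nondegenerate.*

*Proof.* This is the usual argument by odd reflections (compare [AYY]). Follow a reduced gallery from $\Pi$ to $-\Pi$. Suppose that $\eta$ is a highest vector for $P_{k-1}$, of weight $\mu$.

If $\beta_k$ is isotropic, then $F_k^2=0$. If it is not, and $n=\beta_k^\vee(\mu)\ge0$, then $F_k^n\eta\neq0$, while $F_k^{n+1}\eta$ is singular and hence zero. In both cases the last nonzero vector $F_k^r\eta$ is highest for $P_k$. Indeed, $F_k$ kills it, and the other new generators kill it because all weights of $V$ lie in $\mu-Q_{k-1}^+$.

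Inductively, $\mu=w\lambda+\nu$, where $\nu$ is bounded independently of $\lambda$, and $w\in\mathcal W$ carries the positive non-isotropic roots of $\Pi$ to those of $\Pi_{k-1}$. So the condition $n\ge0$ always holds. At the end $V$ has a lowest weight as well as a highest one, and is finite-dimensional.

Such weights $\lambda$ generate $\Lambda$, and $\chi(\alpha,\cdot)^2$ is nontrivial on $\Lambda$ for each $\alpha\in\Pi$. So $[E_\alpha,F_\alpha]\ne0$ on one of these modules. ∎

### The braiding

For a frame $P$, put $\Omega_P=\Theta_{\Pi_P}$. Let $H$ act on $V_\lambda\otimes V'_\mu$ by $\chi(\lambda,\mu)$, and set
$$B_P=\mathrm{flip}\circ H\,\Omega_P:V\otimes V'\to V'\otimes V .$$
By (8), $B_P$ is a module map for the coproduct of $P$.

**Lemma 8.** *In the notation of §4, $B_{P'}=\Theta B_P\Theta^{-1}$.*

*Proof.* Apply $\varepsilon$ to Proposition 4(a) and (b). This gives $\Omega_P=\Omega_N\Theta$ and $\Omega_{P'}=\Theta'\Omega_N$, where $\Omega_N$ is the canonical element of $\tau$ on $N^+\times N^-$ and $\Theta'=\sum f'_n\otimes e'_n$.

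On weight vectors, $H(EL^{-1}\otimes K^{-1}F)H^{-1}=E\otimes F$. So $H\Theta'=\Theta_{21}H$. Hence $H\Omega_{P'}=\Theta_{21}H\Omega_P\Theta^{-1}$, as required. ∎

### Proof of Theorem B(1) and (2)

Let $\gamma,\tilde\gamma$ be galleries, not necessarily reduced, and let $w\in\mathcal W$. Write $\gamma\approx_w\tilde\gamma$ if $w$ maps the end of $\gamma$ to the end of $\tilde\gamma$, and there are invertible linear operators $g_V$, natural in $V\in\mathcal C$, such that
$$g_VV_\lambda=V_{w\lambda},\qquad J_{\tilde\gamma}\,g_{V\otimes V'}=(g_V\otimes g_{V'})\,J_\gamma .\tag{15}$$
These relations can be inverted and composed. By (10) and (15), $c_{f,v}\mapsto c_{fg,v}$ is an algebra isomorphism $\mathcal O_{\tilde\gamma}\to\mathcal O_\gamma$. It therefore suffices to relate any two galleries with $\mathcal W$-conjugate ends.

Write $\gamma\cdot\alpha$ for $\gamma$ followed by reflection at $\alpha$. For the last frame of $\gamma$, write $\Delta(g)$ for the action of $g$ on tensor products formed with its coproduct. By naturality, $\Delta(g)=J_\gamma\, g_{V\otimes V'}J_\gamma^{-1}$.

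**Step 1. If $\gamma\approx_w\tilde\gamma$, then $\gamma\cdot\alpha\approx_w\tilde\gamma\cdot w\alpha$.**

Let $P,\tilde P$ be the last frames. By Lemma 8, $B_P=J_\gamma B_{P_0}J_\gamma^{-1}$, and similarly for $\tilde P$. By naturality, $g$ commutes with the morphism $B_{P_0}$. So (15) shows that $g\otimes g$ conjugates $B_P$ to $B_{\tilde P}$.

The operator $g\otimes g$ commutes with the flip and with $H$. It therefore conjugates $\Omega_P$ to $\Omega_{\tilde P}$. Now take the part of $\Omega_P$ that shifts the second weight by multiples of $\alpha$. This shows that $g\otimes g$ conjugates $\Theta_{\{\alpha\}}$ of $P$ to $\Theta_{\{w\alpha\}}$ of $\tilde P$. So (15) holds for the longer galleries, with the same $g$.

**Step 2. If $\alpha$ is non-isotropic, then $\gamma\approx_{s_\alpha}\gamma\cdot\alpha$.**

We need $g$ with $\Theta\Delta(g)=g\otimes g$. Choose $v$ with $v^2=\chi(\alpha,\alpha)$, taking $v=q^{(\alpha,\alpha)/2}$ if $\alpha$ is even. Then
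$$z(\lambda)=\chi(\alpha,\lambda)\,v^{-\alpha^\vee(\lambda)}$$
is a character $\Lambda\to\{\pm1\}$ with $z(\alpha)=1$. It is trivial if $\alpha$ is even. Regard $z$ as an operator on each module. The operators $E$, $\bar F=zF/(v-v^{-1})$ and $\bar K=zK$ make each object of $\mathcal C$ a type 1 module over $U_v(sl_2)$.

Give $U_v(sl_2)$ the coproduct
$$\bar\Delta E=E\otimes1+\bar K\otimes E,\qquad \bar\Delta\bar F=1\otimes\bar F+\bar F\otimes\bar K^{-1}.$$
Lusztig's operator $T=T''_{i,1}$ maps $V_\lambda$ to $V_{s_\alpha\lambda}$. By [L, Proposition 5.3.4],
$$\bar\Delta(T)=(T\otimes T)\,\bar\Theta,\qquad \bar\Theta=\sum_n\frac{(v-v^{-1})^n}{(n)_{v^{-2}}!}\,\bar F^n\otimes E^n .$$

Let $D$ act on $V_\lambda\otimes V'_\mu$ by $z(\lambda)^{\alpha^\vee(\mu)/2}$ if $\alpha$ is odd, and put $D=1$ if $\alpha$ is even. Conjugation by $D$ carries the $\bar\Delta$-action of $E,\bar F,\bar K$ to their $\Delta$-action, and it carries $\bar\Theta$ to $\Theta$. Also $D$ commutes with $T\otimes T$. So $g=T^{-1}$ satisfies
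$$\Theta\Delta(g)=D\,\bar\Theta\,\bar\Delta(g)\,D^{-1}=g\otimes g .$$

**Step 3. We always have $\gamma\approx_1\gamma\cdot\alpha\cdot(-\alpha)$.**

For non-isotropic $\alpha$, apply Step 2 twice. For isotropic $\alpha$ we have $t=-1$ and $E^2=F^2=0$. Take
$$g=W(E,F)=EF+L=FE+K .$$
This element commutes with $K$ and $L$, and $(g-K)(g-L)=0$, so it is invertible. Also $Eg=EL$ and $Fg=FK$.

By (6), $\Theta\Delta(g)=E\otimes F+g\otimes g$. Since $\Theta'=1+EL^{-1}\otimes K^{-1}F$,
$$\Theta'\Theta\,\Delta(g)=E\otimes F+g\otimes g+E\otimes K^{-1}FK=g\otimes g .$$

**Step 4. Galleries with the same end are related by $\approx_1$.**

For reduced galleries we showed in §6 that $J_\gamma=J_{\tilde\gamma}$, so $g=1$ works. It remains to relate every gallery to a reduced one. By induction and Step 1, it is enough to treat $\gamma\cdot\alpha$ with $\gamma$ reduced and $-\alpha\in Q^+$.

Choose a reduced gallery $\delta$ with the same end as $\gamma\cdot\alpha$. Then $\delta\cdot(-\alpha)$ is reduced and has the same end as $\gamma$. Steps 1 and 3 give
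$$\gamma\cdot\alpha\approx_1\delta\cdot(-\alpha)\cdot\alpha\approx_1\delta .$$

**Step 5. Galleries with $\mathcal W$-conjugate ends are related.**

Let $s$ be the reflection in an even root. Choose a gallery $\delta$ whose end contains a root $\alpha$ with $s_\alpha=s$. Continue it to a gallery $\delta\cdot\beta_1\cdots\beta_r$ ending at any prescribed base $\Pi'$. By Steps 1 and 2,
$$\delta\cdot\beta_1\cdots\beta_r\ \approx_s\ \delta\cdot\alpha\cdot s\beta_1\cdots s\beta_r .$$
By Step 4, every gallery ending at $\Pi'$ is then related by $\approx_s$ to every gallery ending at $s\Pi'$. Such reflections generate $\mathcal W$, which proves (1).

For each $w$, fix $g$ realizing $\emptyset\approx_w\gamma$, where $\gamma$ is reduced with end $w\Pi$. The same $g$ serves for all such $\gamma$, since they have the same $J_\gamma$. Then $c_{f,v}\in\mathcal O_q(G)$ acts on $\mathcal F_\gamma$ by the matrix with entries
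$$f\bigl(g^{-1}(\mathcal L_\gamma)_{\mathbf{ab}}\,v\bigr).\tag{16}$$
Statement (2) now follows from Theorem A and Lemma 7. ∎

### Proof of Theorem B(3)

Let $\lambda$ be as in Lemma 7, and let $v$ be a highest vector of the corresponding module. By (2) and (14), the first legs of $\Delta y$, for $y\in M^-$, have degrees in $Q_l^+=wQ^+$.

By Proposition 6 and (3),
$$(\mathcal L_\gamma)_{\mathbf{ab}}\,v=\tau(x_2,y_2)\,y_1x_1v\qquad\text{with }x=e_{\mathbf a},\ y=f_{\mathbf b}.$$
Only legs $x_1$ of degree zero contribute. So every nonzero vector $g^{-1}(\mathcal L_\gamma)_{\mathbf{ab}}v$ has weight in $w^{-1}\lambda+Q^+$. The weight $w^{-1}\lambda$ occurs for $\mathbf a=\mathbf b=0$.

By (16), $w^{-1}\lambda$ is thus the unique lowest weight $\mu$ for which some $c_{f,v}$ with $f\in(V_\mu)^*$ acts nontrivially on $M_w$. The stabilizer of $\lambda$ in $\mathcal W$ is trivial, so the annihilator of $M_w$ determines $w$. ∎

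**Remark.** For a Lie algebra, the frames of a gallery are conjugate under Lusztig's operators. The matrix in (16) then becomes $(T_{i_l}\mathcal L_{i_l})\cdots(T_{i_1}\mathcal L_{i_1})$, up to normalization, and each factor is the standard Fock representation of $\mathcal O_{q_i}(SL_2)$. So $M_w$ is Soibelman's module, and Theorem B contains the theorem of [KOY].
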